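# On the semialgebraic subsets of $\mathbb R^n$ that are polynomial images of $\mathbb R^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S\subset\mathbb R^n$ be a semialgebraic set that satisfies a cone condition at infinity and whose set of points at infinity is connected by analytic paths. We prove that $S$ is the image of a polynomial map $\mathbb R^n\to\mathbb R^n$ if and only if it is connected by analytic paths and its exterior boundary is ruled by limits of polynomial rays of $S$. This solves Gamboa's problem for all plane sets without cusps at infinity. We also show that the image of any proper polynomial map, if it has dimension $d\ge2$, is a polynomial image of $\mathbb R^d$. The main tool turns a $(d-1)$-dimensional family of polynomial arcs into one polynomial map in $d$ variables.

## 1. Introduction and statement of the main results

A set $S\subset\mathbb R^m$ is a *polynomial image of $\mathbb R^k$* if $S=F(\mathbb R^k)$ for a map $F$ with polynomial components. Such a set is semialgebraic. Let $\mathrm p(S)$ be the least such $k$, or $+\infty$ if there is none, so that $\mathrm p(S)\ge\dim S$. In 1990 Gamboa [G] asked for a characterization of polynomial images, beginning with those of maps $\mathbb R^2\to\mathbb R^2$. The answer is known in dimension one [F1]. In higher dimension the work has followed two lines.

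*Obstructions.* A polynomial image is connected by analytic paths, a property that characterizes Nash images [F2]. Its set of points at infinity $S_\infty\subset\mathbb{RP}^{m-1}$ is connected [FU1]. If $\mathrm p(S)=\dim S$, the *exterior boundary* $\partial_eS:=\overline S\setminus S$ lies in Jelonek's non-properness set, which is covered by polynomial curves [J, FG2, JL].

*Constructions.* The open quadrant is a polynomial image of $\mathbb R^2$ [FG1]. Fernando and Ueno [FU2, FU3] proved that $\mathrm p=n$ for the connected complements of convex polyhedra of $\mathbb R^n$ and of their interiors. Convex polyhedra and their interiors are settled in [FGU]. These constructions depend on the linear equations of the facets.

We show that the two lines meet for a large class of sets, with boundaries of any degree and with no restriction on the bounded part.

### 1.A. Main results

Let $n\ge2$. An unbounded set $S\subset\mathbb R^n$ satisfies the *cone condition at infinity* if there is $\kappa\in(0,\frac12)$ such that each $x\in S$ with $|x|>1/\kappa$ has a unit vector $u$ with
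$$\mathcal K(x,u):=\{x+su':\ 0<s<\kappa|x|,\ |u'-u|<\kappa\}\subset S .$$
Complements of bounded sets and of proper convex subsets satisfy it.

Let $\mathcal P_k$ be the space of polynomial curves of degree $\le k$. A *ray of $S$* is a polynomial curve $\gamma$, possibly constant, with $\gamma([0,\infty))\subset S$. A *side* of $S$ at $x\in\partial_eS$ is a connected component of the germ of $S$ at $x$.

We call $\partial_eS$ *ruled* if, for some $k$, there is a semialgebraic set $Y\subset\mathcal P_k$ with $\dim Y\le n-2$ and the following property. For each $x\in\partial_eS$ and each side at $x$, there are $\gamma\in Y$ and $t\ge0$ such that $\gamma(t)=x$ and $\gamma$ is a limit in $\mathcal P_k$ of rays $\gamma_j$ of $S$ with $\gamma_j(t)$ on that side. Constant curves show that this holds whenever $\dim\partial_eS\le n-2$.

**Theorem 1.1.** *Let $S\subset\mathbb R^n$ be a semialgebraic set that satisfies the cone condition at infinity, with $S_\infty$ connected by analytic paths. Then $S$ is a polynomial image of $\mathbb R^n$ if and only if $S$ is connected by analytic paths and $\partial_eS$ is ruled. If only the first condition holds, then $\mathrm p(S)=n+1$.*

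The *ends* of a plane semialgebraic set are the components of its part outside a large disc. An end is a *cusp* if it has only one limit direction.

**Theorem 1.2.** *An unbounded semialgebraic set $S\subset\mathbb R^2$, none of whose ends is a cusp, is a polynomial image of $\mathbb R^2$ if and only if:*

1. *$S$ is connected by analytic paths,*
2. *$S_\infty$ is connected,*
3. *$\partial_eS$ is ruled.*

*If $\operatorname{Int}\overline S\subset S$ and $\overline S$ is locally a Lipschitz epigraph along its boundary, then (3) says exactly that $\partial_eS$ is covered by finitely many rays of $\overline S$.*

The next statement extends the main theorems of [FU3] and [FGU] beyond polyhedra. A *layer* is the region between two parallel hyperplanes.

**Corollary 1.3.** *Let $K\subsetneq\mathbb R^n$ be a closed convex semialgebraic set with non-empty interior. Let $S$ be either $\mathbb R^n\setminus K$, with $K$ not a layer, or $\operatorname{Int}K$, with $K$ having an $n$-dimensional recession cone. Then $\mathrm p(\overline S)=n$. Moreover, $\mathrm p(S)=n$ if $\partial K$ is covered by a semialgebraic family, of dimension $\le n-2$, of rays of $\overline S$. Otherwise $\mathrm p(S)=n+1$.*

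For proper maps no geometric hypothesis is needed.

**Theorem 1.4.** *If $f:\mathbb R^N\to\mathbb R^m$ is a proper polynomial map whose image $S$ has dimension $d\ge2$, then $\mathrm p(S)=d$.*

### 1.B. Full picture

Under the hypotheses of Theorem 1.1 the values of $\mathrm p$ are as follows.

| $S$ connected by analytic paths | $\partial_eS$ | $\mathrm p(S)$ | Examples: the complement of |
|---|---|---|---|
| yes | of dimension $\le n-2$ | $n$ | an open knotted solid torus |
| yes | ruled | $n$ | a closed L-shaped polygon; a compact solid cylinder in $\mathbb R^3$ |
| yes | not ruled | $n+1$ | a closed U-shaped polygon; a closed ball |
| no | any | $+\infty$ | a layer |

Two cases are not classified here: sets that fail the cone condition and, for $n\ge3$, sets for which $S_\infty$ is connected but not by analytic paths.

### 1.C. Structure of the article

Section 2 fixes terminology. Section 3 builds polynomial maps from families of rays and proves Theorem 1.4. Sections 4 and 5 produce the families needed for Theorem 1.1, and Section 6 completes the proofs.

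Several ideas come from earlier work:

- Acting along vertical lines through rational functions of the other variables, and then clearing denominators, is suggested by the rational separators of [FU3].
- Attaching all conjugates of a curve to a common handle is Kollár's device [K].
- Lemma 2.1 is a form of the curve selection lemma of [FU4], where the equidimensional problem for balls and finite unions of polytopes is solved.
- The necessity argument in 6.A follows Jelonek and Lasoń [JL].

## 2. Preliminaries

### 2.A. Semialgebraic families

Sets and families are semialgebraic, and the curves in a family have bounded degree. We use cell decomposition, semialgebraic choice, Sard's theorem and the inequality $\dim(\overline A\setminus A)<\dim A$ freely [BCR]. *Almost all* of a $d$-dimensional set means all but a subset of dimension $<d$.

Let $D\ne0$ be a polynomial and $U$ a union of components of $\{D\neq0\}$. If $r:U\to(0,\infty)$ is semialgebraic and locally bounded away from $0$, there are $c>0$ and $\ell\in\mathbb N$ with
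$$r(x)\ge c\,(1+|x|^2+D(x)^{-2})^{-\ell}. \tag{2.1}$$
Indeed, $1/r$ has polynomial growth on the closed set $\{(x,1/D(x)):x\in U\}$.

### 2.B. Paths and rays

Given $T\subset\mathbb R^N$, fix a squarefree polynomial $G\ne0$ that vanishes on $\partial T$. Each component of $\{G\ne0\}$ lies in $\operatorname{Int}T$ or misses $\overline T$.

A ray of $T$ is *good* if it is non-constant and $G\circ\gamma\not\equiv0$. Its *arc* is $\gamma([0,1])$. Its *direction* is its leading coefficient, up to a positive factor. After an affine change of parameter, any compact piece of a ray is the arc of a ray.

A continuous path $\alpha$ on a compact interval is *tame* if it lies in $\operatorname{Int}T$ apart from finitely many *exceptional times*, near each of which it is analytic with $G\circ\alpha\not\equiv0$. A *gauge* for $\alpha$ is a polynomial $\lambda\neq0$ that vanishes at each exceptional time at least to the order of $G\circ\alpha$.

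**Lemma 2.1.** *Let $\lambda$ be a gauge for a tame path $\alpha$.*

(i) *There is $\delta>0$ such that $\alpha(t)+\lambda(t)z\in\operatorname{Int}T$ for $|z|<\delta$ and all non-exceptional $t$.*

(ii) *If $\alpha$ is analytic near the zeros of $\lambda$ in its domain, then for each $\delta>0$ there is a polynomial curve $\omega$ with $|\omega-\alpha|\le\delta|\lambda|$.*

*Proof.* (i) For $t$ near but different from an exceptional time, and small $z$, we have $|G(\alpha+\lambda z)-G(\alpha)|<|G(\alpha)|$. So the segment from $\alpha$ to $\alpha+\lambda z$ avoids $\{G=0\}$. Elsewhere use compactness.

(ii) Hermite interpolation gives $\alpha=\omega_0+\lambda\beta$ with $\omega_0$ polynomial and $\beta$ continuous. Approximate $\beta$ uniformly by a polynomial. ∎

Suppose $T$ has interior points and is connected by analytic paths. An analytic path from any point of $T$ to a fixed point of $T\setminus\{G=0\}$ is tame. Hence $T\setminus\{G=0\}$ is dense in $T$, and any two interior points are joined by a tame path in $T$.

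### 2.C. Cones at infinity

Put $\mathcal V(v,\delta):=\{\rho v':\rho>1/\delta,\ |v'-v|<\delta\}$. This set is stable under adding $\rho v'$ with $\rho\ge0$ and $|v'-v|<\delta$. Let $C(T)$ be the open cone of all $v\ne0$ such that $\mathcal V(v,\delta)\subset T$ for some $\delta>0$. If $L\subset C(T)$ is compact, then $\rho L\subset \operatorname{Int}T$ for all large $\rho$.

Let $S$ satisfy the cone condition and put $C:=C(S)$. Call $(x,u)$ *admissible* if $|u|=1$ and $\mathcal K(x,u)\subset S$. Let $\mathcal L$ be the compact set of limits of $(x/|x|,u)$ over admissible pairs with $|x|\to\infty$.

**Lemma 2.2.** (i) *If $(e,u)\in\mathcal L$, then $\mathcal K(e,u)\subset C$. Consequently $S_\infty$ is the projectivization of $\overline C$.*

(ii) *Let $\gamma$ be a non-constant ray of $\overline S$ with unit direction $e$. There are $u$ and $t_0$ such that $(e,u)\in\mathcal L$ and $\gamma(t)+su'\in S$ whenever $t\ge t_0$, $0<s<\kappa|\gamma(t)|$ and $|u'-u|<\kappa/2$.*

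*Proof.* (i) Curve selection gives admissible pairs $(x_\rho,u_\rho)$, for all large $\rho$, with $|x_\rho|=\rho$ and $(x_\rho/\rho,u_\rho)\to(e,u)$. Each compact subset of $\mathcal K(e,u)$ lies in $\rho^{-1}\mathcal K(x_\rho,u_\rho)$ for large $\rho$. Every limit direction $e$ of $S$ occurs in a pair of $\mathcal L$, so it lies in $\overline C$.

(ii) Limits of admissible pairs are admissible. So we may choose semialgebraically $u(t)$ with $(\gamma(t),u(t))$ admissible for large $t$. Take $u=\lim u(t)$. ∎

## 3. From families of rays to polynomial maps

Fix $T\subset\mathbb R^N$, a vector $v\in C(T)$ and a polynomial map $\pi:\mathbb R^N\to\mathbb R^m$. Put $S:=\pi(T)$ and assume $d:=\dim S\ge2$. Since $T$ has interior points, $X:=\pi(\mathbb R^N)$ also has dimension $d$. A good ray of $T$ is *anchored* if its direction is $v$.

**Theorem 3.1.** *Assume:*

**(A)** *For each $k$ there is $k'$ with this property. Given a good ray $\gamma$ and a polynomial $\mu\ne0$, both of degree $\le k$, and given $\varepsilon>0$, some anchored ray $\gamma'\in\mathcal P_{k'}$ satisfies $|\gamma'-\gamma|\le\varepsilon|\mu|$ on $[0,1]$.*

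**(B)** *For some $k$, each point of $S$ is $\pi(\gamma(0))$ for a good ray $\gamma\in\mathcal P_k$.*

*Then $\mathrm p(S)\le d+1$. Moreover $\mathrm p(S)=d$ if in addition:*

**(C)** *Almost all of $S$ is covered by the images under $\pi$ of the arcs of a family, of dimension $\le d-1$, of good rays.*

We first show that (C) survives suitable perturbations. We then place perturbations of all the arcs inside the image of a single polynomial map.

### 3.A. Stability of coverings

**Lemma 3.2.** *Let $\{\gamma_y\}$ be a family of polynomial curves in $\mathbb R^N$ over a bounded open set $B\subset\mathbb R^{d-1}$. There is a polynomial $\mu(y,t)\ne0$ with the following property. For each dense open $B'\subset B$ there are a continuous semialgebraic function $\eta>0$ on $B'$ and a set $Z$ of dimension $<d$ such that*
$$\pi\big(\Psi(B'\times[0,1])\big)\supset\bigcup_{y\in B}\pi(\gamma_y([0,1]))\setminus Z$$
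*for every continuous $\Psi:B'\times[0,1]\to\mathbb R^N$ with $|\Psi(y,t)-\gamma_y(t)|\le\eta(y)|\mu(y,t)|$.*

*Proof.* Write $w=(y,t)$, $\gamma(w)=\gamma_y(t)$ and $\Phi=\pi\circ\gamma$. Let $O_0\subset B\times(0,1)$ be the open set of points near which $\gamma$ is continuous and $\Phi$ is a homeomorphism onto an open subset of $X$. Choose a polynomial $\mu_0\ne0$ vanishing on $\partial O_0$, and put $O:=O_0\cap\{\mu_0\ne0\}$. By Sard's theorem, $\Phi((B\times[0,1])\setminus O)$ has dimension $<d$.

Let $\rho(w)\le1$ be the largest radius such that the open ball $\mathbb B(w,\rho(w))$ lies in $O$ and $\Phi$ is injective on it. This function is $1$-Lipschitz. Let $r(w)\le 1$ be the largest radius with
$$\pi\big(\mathbb B(\gamma(w),r(w))\big)\subset\Phi\big(\mathbb B(w,\rho(w)/10)\big).$$
The function $r$ is locally bounded away from $0$ on $O$. By (2.1), $r\ge c\mu$ for some even power $\mu$ of $\mu_0$.

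Given $B'$, define $\rho'$ and $r'$ in the same way on $O':=O\cap(B'\times\mathbb R)$. Then $\rho'=\min\{\rho,\operatorname{dist}(y,\partial B')\}$. Over a compact subset of $B'$ we therefore have $r'=r$ outside a compact subset of $O'$. So we may choose $\eta$ with $\eta\mu<r'$ on $O'$. Put $Z:=\Phi((B\times[0,1])\setminus O')$.

For $\Psi$ as in the statement and $w\in O'$, we have $\pi(\Psi(w))=\Phi(\chi(w))$ with $|\chi(w)-w|<\rho'(w)/10$. Fix $w_0\in O'$. On the closed ball of centre $w_0$ and radius $\rho'(w_0)/2$, the map $\chi$ moves points by less than $\rho'(w_0)/5$. It thus takes values in $\mathbb B(w_0,\rho'(w_0))$, and so it is continuous there. By Brouwer's theorem, $w\mapsto w_0+w-\chi(w)$ has a fixed point $w$. Then $\pi(\Psi(w))=\Phi(w_0)$. ∎

### 3.B. Algebraic families

A *datum* is a triple $(\gamma,\lambda,\nu)$, where $\gamma$ is an anchored ray, $\nu\in\mathbb R[t]$, and $\lambda=\nu\cdot(G\circ\gamma)$ is monic. The data with prescribed degrees form a semialgebraic set $\mathcal Y\subset\mathbb R^M$.

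A family of data over a bounded open set $B\subset\mathbb R^e$ is *algebraic* if there are:

- a polynomial $D$ such that $B$ is a union of components of $\{D\ne0\}$;
- a monic $P\in A[\theta]$ with invertible discriminant, where $A:=\mathbb R[x,1/D]$;
- $g\in A[\theta]^M$ such that $g(x,\theta)\in\mathcal Y$ at **every** real point with $D(x)\neq0$ and $P(x,\theta)=0$;
- a continuous root $\theta(x)$ of $P$ on $B$ such that the family is $x\mapsto g(x,\theta(x))$.

**Lemma 3.3.** *A family of data over a bounded open set $B\subset\mathbb R^e$ is algebraic over each of finitely many disjoint open sets whose union is dense in $B$.*

*Proof.* After subdividing, $B$ is connected and the family is a Nash map $g$ into a set $\{q=0,\ q_1>0,\dots,q_r>0\}\subset\mathcal Y$. The coordinates of $g$ and the Nash functions $z_i:=(q_i\circ g)^{-1/2}$ generate a finite extension of $\mathbb R(x)$. Some linear combination $\theta$ of them is a primitive element. Let $P$ be its minimal polynomial, and express $g$ and the $z_i$ as polynomials in $\theta$.

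Choose $D$ that vanishes on $\partial B$, clears all denominators and makes the discriminant invertible. The identities $q(g)=0$ and $z_i^2q_i(g)=1$ hold modulo $P$, hence at every real root. So the family is algebraic over $B\cap\{D\neq0\}$. ∎

### 3.C. Construction of the polynomial map

**Proposition 3.4.** *Let $e\ge1$. Consider finitely many algebraic families over sets $B_j\subset\mathbb R^e$, with continuous semialgebraic functions $\eta_j>0$ on $B_j$. There are a polynomial map $F:\mathbb R^{e+1}\to T$ and continuous maps $\Psi_j:B_j\times[0,1]\to F(\mathbb R^{e+1})$ such that*
$$|\Psi_j(x,t)-\gamma_x(t)|\le\eta_j(x)|\lambda_x(t)| .$$

*Proof.* **Step 1. Separating the bases.** Let $D_j,P_j$ belong to the $j$-th family, $j\ge1$. Choose $x_j\notin\overline{B_j}\cup\{D_j=0\}$ and pull the family back by $\iota(x)=x_j+x/|x|^2$. It stays algebraic, with $|x|^{2\deg D_j+2}D_j\circ\iota$ in place of $D_j$. Now both $B_j$ and $\{D_j=0\}$ are bounded.

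After translations, the sets $B_j\cup\{D_j=0\}$ lie in disjoint balls. Put $D:=\prod D_j$ and $U:=\{D\ne0\}$. Each $B_j$ is a union of components of $U$. Add an index $j=0$, with $P_0=\theta$ and a constant datum $(\gamma^0,\lambda^0,\nu^0)$ such that $\lambda^0(0)=0$.

**Step 2. Interpolation.** Let $\mathcal R$ be the ring of rational functions whose denominators have no zero in $U$. The algebra $\mathcal E:=\prod_j\mathcal R[\theta]/(P_j)$ is free over $\mathcal R$, of rank $p$ say. It has $p$ complex points over each $x\in U$.

By (2.1) there is a positive $\varphi\in\mathcal R$ with $|\varphi\theta|<\frac12$ at all these points. Let $\vartheta\in\mathcal E$ equal $j+\varphi\theta$ on the $j$-th factor. Its values $\vartheta_1,\dots,\vartheta_p$ over $x$ are distinct, and $\vartheta_i$ is real exactly at the real points.

On each factor put $\sigma(s):=\gamma(s^2)$ and $h(s):=s^a\lambda(s^2)$. Choose the exponents $a$ so that all the $h$ have the same degree $L$, and all the $\sigma$ have degree $\le L$. In particular $L\ge2$. Let $\sigma_i,h_i$ be the values at the $i$-th point over $x$, and set
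$$a_i(t):=\varepsilon^L\sigma_i\Big(\frac{t-\vartheta_i}{\varepsilon}\Big),\qquad q_i(t):=\varepsilon^Lh_i\Big(\frac{t-\vartheta_i}{\varepsilon}\Big),\qquad Q:=\Big(\prod_i q_i\Big)^2 .$$
These are polynomials in $(\varepsilon,t)$. The $q_i$ are monic in $t$ and equal $(t-\vartheta_i)^L$ at $\varepsilon=0$, so they are pairwise coprime for small $\varepsilon$. Let $\Theta$ be the unique curve of degree $<2pL$ with $\Theta\equiv a_i \pmod{q_i^2}$ for all $i$. Define
$$\Gamma:=\varepsilon^{-L}\big(\Theta+\varepsilon^{-1}Q\,v\big).$$

The product $\prod q_i$ is the norm of an element $q\in\mathcal E[\varepsilon,t]$. So it lies in $\mathcal R[\varepsilon,t]$, and $Q\ge0$ at real points. Written in a basis of $\mathcal E[\varepsilon,t]/(q^2)$, the congruences form a square linear system over $\mathcal R[\varepsilon]$. Its determinant is non-zero wherever the $q_i$ are pairwise coprime. Thus $\Theta$ is real, and rational in $(x,\varepsilon)$ with this determinant as denominator.

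**Step 3. For small $\varepsilon>0$, $\Gamma(\mathbb R)\subset T$.** All estimates below are locally uniform in $x\in U$. Let $3\delta$ be the least distance between the $\vartheta_i$, and let $t$ be real.

Suppose $|t-\vartheta_i|\ge\delta$ for all $i$. Then $Q$ is bounded away from $0$ and $\Theta/Q$ is bounded. Hence $\Gamma=\varepsilon^{-L-1}Q\,(v+O(\varepsilon))\in T$.

Suppose $|t-\vartheta_i|\le\delta$. Then $\vartheta_i$ is real, so $\sigma_i$ and $h_i$ come from a datum. The polynomial $(\Theta-a_i)/q_i^2$ is bounded in this range, and $b:=Q/q_i^2$ lies between two positive constants. With $t=\vartheta_i+\varepsilon s$ we get
$$\Gamma(t)=\sigma_i(s)+\varepsilon^{L-1}\,b\,h_i(s)^2\,(v+O(\varepsilon)). \tag{3.1}$$
For $|s|$ beyond a fixed bound, $\sigma_i(s)$ lies in a set $\mathcal V(v,\delta')\subset T$, and therefore so does $\Gamma(t)$. For bounded $s$, the estimate in Lemma 2.1(i) gives $\Gamma(t)\in T$. Here we use that $G\circ\sigma_i$ divides $h_i$, with a quotient that is continuous in $x$.

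For small $\varepsilon$, (3.1) also gives $|\Gamma(\vartheta_i+\varepsilon s)-\gamma_x(s^2)|\le\eta_j(x)|\lambda_x(s^2)|$ when $|s|\le1$, $x\in B_j$ and $\vartheta_i$ corresponds to the chosen root over $B_j$.

**Step 4. Clearing denominators.** By (2.1) there is a positive $\varepsilon\in\mathcal R$ that is small enough for Steps 2 and 3 at every $x\in U$. With this choice $\Gamma\in\mathcal R[t]^N$. The factor $j=0$ gives $\Gamma(x,0)=\gamma^0(0)$. Let $\Delta$ be a common denominator of the coefficients of $\Gamma$ with no zeros in $U$, and put
$$F(x,y):=\Gamma\big(x,\;D(x)\Delta(x)\,y\big).$$
Then $F$ is polynomial and $D$ divides $F-\gamma^0(0)$. So $F=\gamma^0(0)\in T$ where $D=0$. For $x\in U$ we have $F(x,\mathbb R)=\Gamma(x,\mathbb R)\subset T$. Finally take $\Psi_j(x,t):=\Gamma\big(x,\ j+\varphi(x)\theta(x)+\varepsilon(x)\sqrt t\,\big)$. ∎

### 3.D. Proof of Theorem 3.1

We first show: *if $Z\subset S$ has dimension $\le e$, there are finitely many algebraic families over subsets of $\mathbb R^e$, with $\lambda_x(0)=0$, whose points $\pi(\gamma_x(0))$ cover $Z$.*

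By (B), and by (A) with $\mu=t$, each point of $Z$ is $\pi(\gamma(0))$ for an anchored ray of bounded degree. Choose it semialgebraically, and take $\lambda$ proportional to $t\,G(\gamma(t))$. Parametrize the top-dimensional cells of $Z$ by cubes and apply Lemma 3.3. What remains has smaller dimension, so we may argue by induction. Multiplying the bases by cubes brings their dimension up to $e$.

When $\lambda_x(0)=0$, Proposition 3.4 gives $\Psi_j(x,0)=\gamma_x(0)$. Taking $Z=S$ and $e=d$, we obtain $\mathrm p(S)\le d+1$.

Now assume (C), and split the family into finitely many families over $(0,1)^{d-1}$. For each, take $\mu$ from Lemma 3.2. Where $\mu(y,\cdot)\ne0$, use (A) to choose semialgebraically anchored rays $\gamma_{y,\varepsilon}$ within $\varepsilon|\mu|$ of $\gamma_y$ on $[0,1]$. By cell decomposition they depend continuously on $(y,\varepsilon)$ in a set $\{y\in B',\ 0<\varepsilon<\varepsilon_0(y)\}$, with $B'$ dense open and $\varepsilon_0>0$ continuous. Put $\varepsilon=\frac12\min\{\varepsilon_0,\eta\}$. Lemma 3.2 shows that (C) holds with anchored rays.

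Apply Lemma 3.2 to these new families, obtaining new polynomials $\mu$. Let $\lambda_y$ be the monic polynomial proportional to $\mu(y,t)\,G(\gamma_y(t))$. By Lemma 3.3 there is a dense open set on which $\lambda_y/\mu(y,\cdot)$ is continuous and which splits into bases of algebraic families. For sufficiently small $\eta_j$, Lemma 3.2 shows that the maps $\pi\circ\Psi_j$ of Proposition 3.4 cover $S\setminus Z$. Here $Z\subset S$ has dimension $\le d-1$ and does not depend on the $\Psi_j$.

Add families whose initial points cover $Z$, and apply Proposition 3.4 with $e=d-1$ to all the families together. Then $\pi(F(\mathbb R^d))=S$. ∎

### 3.E. Proof of Theorem 1.4

We may assume $N>d$. Let $A\subset\mathbb R^N$ be the closure of the image of a semialgebraic section of $f$. Its limit directions form a set of dimension $\le d-1<N-1$. Choose a unit vector $v$ such that $-v$ is not one of them.

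Take $T=\mathbb R^N$, $G=1$ and $\pi=f$. Condition (B) is clear, and (A) follows by adding small positive multiples of $t^{k+1}\mu^2v$.

For (C) we use semialgebraic chains with closed supports and coefficients in $\mathbb Z/2$. Proper continuous semialgebraic maps induce maps of these chain complexes, by counting generic fibres modulo $2$ [MP, Appendix]. By the choice of $v$, the homotopy
$$H:A\times[0,1]\to S,\qquad H(x,t)=f\big((1-t)x+t|x|v\big)$$
is proper. Since $\dim S=d$, we have $H_*[A\times[0,1]]=0$. Take boundaries. The map $H_0$ sends $[A]$ to $[S]$. The map $H_1$ sends it to $0$, because its image has dimension $\le1$. Therefore $[S]=H_*[A'\times[0,1]]$, where $A'$ is the support of $\partial[A]$ and has dimension $\le d-1$.

So the non-constant segments from $x\in A'$ to $|x|v$ satisfy (C). ∎

## 4. Anchoring rays

In Sections 4 and 5, $S$ satisfies the hypotheses of Theorem 1.1 and is connected by analytic paths. We take $T=S$, $\pi=\mathrm{id}$ and any $v\in C=C(S)$. This section proves (A) by changing the direction of a ray a bounded number of times.

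### 4.A. Bridges

A *bridge* is a non-constant polynomial curve $c$ whose direction lies in $C$ and such that $c(\tau)\in C$ for all $\tau\ge-1$ with $\tau\ne0$. It *leads* from the component of $C$ containing $c(-\frac12)$ to the component containing its direction.

**Lemma 4.1.** *Any component of $C$ can be reached from any other by a chain of bridges.*

*Proof.* Let $G_C\ne0$ be a homogeneous polynomial vanishing on $\partial C$. Choose a point outside $\{G_C=0\}$ in each of the two components. Join their classes by an analytic path in $S_\infty$, and lift it to a path $\alpha$ in the unit sphere.

Cut the interval at its midpoint and at the finitely many zeros of $G_C\circ\alpha$. By Lemma 2.2(i), on each open piece one of $\pm\alpha$ stays in $C$. Fix such signs, so that the first and last pieces lie in the given components.

At a cut $t_i$, one of the germs $\pm\alpha(t_i+\tau)$ and $\pm\tau\alpha(t_i+\tau)$ passes from the component of one piece to that of the next. By Lemma 2.1(i) applied to $C$, so does a Taylor polynomial $c_0$ of high order. After rescaling, $c_0(\tau)\in C$ for $0<|\tau|\le3$.

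For large $J$, the curve $c:=c_0+(\tau/2)^{2J}c_0(2)$ is a bridge. Indeed, on a small interval around $\tau=2$ both summands lie in a convex subcone of $C$. To its left Lemma 2.1(i) applies, and to its right the second summand dominates. ∎

For each bridge there is an integer $\ell\ge1$ such that
$$\rho\,c(\tau)+z\in\operatorname{Int}S\quad\text{whenever}\quad \tau\ge-1,\quad \rho\min\{1,|\tau|\}^\ell>\ell\,(1+|z|). \tag{4.1}$$
To see this, let $\delta(\tau)\le1$ be the largest number with $\mathcal V(c(\tau),\delta(\tau))\subset S$. It is at least a power of $|\tau|$ near $0$ by (2.1), and is bounded away from $0$ elsewhere. The conclusion holds as soon as $\rho\,\delta(\tau)>1+|z|$.

### 4.B. Three moves

Let $\gamma$ be a good ray and $\mu\ne0$ a polynomial. Below, $\lambda$ is a monic square divisible by $\mu\cdot(G\circ\gamma)$. Its degree is large, but bounded in terms of $\deg\gamma$ and $\deg\mu$. For all small $\varepsilon>0$, each move gives a ray $\gamma'$ of bounded degree with $\gamma'-\gamma=O(\varepsilon\lambda)$ on bounded intervals. In particular $\gamma'$ is good.

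**Move 1: entering $C$.** Let $\gamma$ have degree $k$ and leading coefficient $ae$, with $a>0$ and $|e|=1$. Take $u$ and $t_0$ from Lemma 2.2(ii), with $t_0$ so large that $|\gamma(t)|>at^k/2$ for $t\ge t_0$. Put
$$\gamma'(t):=\gamma\big(t+\varepsilon\lambda(t)\big)+\tfrac12\kappa a\,\big(\varepsilon\lambda(t)\big)^k\,u .$$
This lies in $S$ for $t\ge t_0$ by Lemma 2.2(ii), and on $[0,t_0]$ by Lemma 2.1(i). Its direction belongs to the compact set $L_0:=\{e+\frac\kappa2u:(e,u)\in\mathcal L\}\subset C$.

**Move 2: following a segment.** Let $\gamma$ have direction $w$, and let $[w,w']\subset C$. There is $\delta>0$ such that
$$\gamma(t)+a\lambda(t)w''\in S\qquad\text{for } t\ge0,\quad 0\le a<\delta,\quad |w''-w'|<\delta. \tag{4.2}$$
For large $t$ the sum is a large multiple of a point close to $[w,w']$. For bounded $t$ use Lemma 2.1(i). Thus $\gamma':=\gamma+\varepsilon\lambda w'$ is a ray with direction $w'$.

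**Move 3: crossing a bridge.** Let $\gamma$ have direction $c(-\frac12)$ for a bridge $c$. We construct $\gamma'$ with the direction of $c$. The new ray returns once to the bounded part of $S$.

We first make choices that depend only on $c$. By (4.1) there is $R\ge2$ such that
$$(s^{2\ell+2}+\rho)\,c(1/s)+z\in\operatorname{Int}S\qquad\text{for }|s|\ge R,\quad \rho\ge0,\quad |z|\le1. \tag{4.3}$$
Extend $s^{2\ell+2}c(1/s)$ from $R\le|s|\le3R$ to a tame path $[-3R,3R]\to S$. Lemma 2.1 gives a polynomial curve $\omega$ within distance $1$ of this path, and a monic square $\Lambda$ with all real zeros in $(-R,R)$, such that $\omega(s)+\Lambda(s)z\in S$ for $|s|\le R$ and small $z$. Multiplying by a power of $1+s^2$, we arrange $\deg\Lambda\ge\deg\omega+3$. Let $J$ be a large integer, depending only on these choices, and put $H:=2J+\deg\Lambda$.

Take $\deg\lambda\ge H\deg\gamma$ and set
$$s_0:=-\frac1{2\varepsilon},\qquad s:=s_0+\varepsilon^H\lambda(t),\qquad \tau:=\frac1s+\varepsilon s,$$
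$$\rho:=(1+2\varepsilon s)\,\Lambda(s)\Big(\frac{s}{2R}\Big)^{2J},\qquad \zeta:=\frac{\gamma(t)-\omega(s_0)}{\Lambda(s_0)},$$
$$\gamma'(t):=\omega(s)+\Lambda(s)\,\zeta+\rho\,c(\tau).$$
For $2J\ge\deg c$ this is a polynomial in $t$. The last summand has the highest degree, so $\gamma'$ has the direction of $c$. Since $|\gamma(t)|=O((1+\lambda(t))^{1/H})=O(\varepsilon^{-2}(1+|s|))$, we have
$$\zeta=O\big(\varepsilon(1+|s|)\big).$$
Always $s\ge s_0$. We check that $\gamma'(t)\in S$ for $t\ge0$ in four ranges.

(a) *$|s|\le R$.* Here $\gamma'=\omega+\Lambda z$ with $z=O(\varepsilon)+O(4^{-J})$, so $\gamma'\in S$.

(b) *$R\le|s|\le3R$.* As $\varepsilon\to0$, $\gamma'$ tends uniformly to $\omega(s)+\Lambda(s)(s/2R)^{2J}c(1/s)$. By (4.3) these points form a compact subset of $\operatorname{Int}S$.

(c) *$|s|\ge3R$ and $s\ge s_0+1$.* Here $\tau\ge-1$, $|\tau|\ge1/|s|$ and $1+2\varepsilon s=(s-s_0)/|s_0|\ge1/(2|s|)$. For small $\varepsilon$ we have $1+|\omega+\Lambda\zeta|\le c_1|s|\Lambda(s)$, with $c_1$ independent of $\gamma$ and $J$. Hence (4.1) applies when $J$ is large.

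(d) *$s_0\le s\le s_0+1$.* Here $\rho$ is comparable to $\varepsilon^{1-H}(s-s_0)=\varepsilon\lambda(t)$, and
$$\gamma'-\gamma=\big(\omega(s)-\omega(s_0)\big)+\big(\Lambda(s)-\Lambda(s_0)\big)\zeta+\rho\,c(\tau).$$
The first two terms are $O((s-s_0)\varepsilon^{-\deg\Lambda})=O(\varepsilon\rho)$. So $\gamma'=\gamma+\rho\,(c(-\frac12)+O(\varepsilon))$, and (4.2) applies with $w=w'=c(-\frac12)$.

For small $\varepsilon$, range (d) contains any given bounded interval of values of $t$. This gives $\gamma'-\gamma=O(\varepsilon\lambda)$ there.

### 4.C. Proof of (A)

Apply Move 1. By Lemma 4.1 and the compactness of $L_0$, a bounded number of Moves 2 and 3 then turns the direction into $v$. The degrees stay bounded, and each error on $[0,1]$ is at most an arbitrarily small multiple of $|\mu|$. ∎

## 5. Sweeping the set with arcs

We construct two families of dimension $n-1$. The first covers $S$, but may need half-open arcs that start on $\partial_eS$. The second covers $S$ near $\partial_eS$, apart from a small set.

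**Proposition 5.1.** *Condition (B) holds. Moreover, let $Z\subset\{G=0\}$ have dimension $\le n-2$. There is a family $\{\psi_y\}_{y\in Y}$ of polynomial curves with $\dim Y\le n-1$ such that:*

(i) *each point of $S$ is $\psi_y(t)$ for some $y$ and $t\in[0,1]$ with $\psi_y([t,\infty))\subset S$;*

(ii) *the set $\{(y,t)\in Y\times[0,1]:\psi_y(t)\in Z\}$ has dimension $\le n-2$.*

The proof occupies 5.A and 5.B. The family is a finite union of local ones. In each of them we use a small time interval around $0$, which is afterwards rescaled to $[0,1]$.

### 5.A. Points far from the origin

Fix $(e,u)\in\mathcal L$, and choose $u_1\notin\mathbb Re$ with $|u_1-u|<\kappa/4$. Put
$$\beta(t):=tu_1+4\kappa^{-2}t^2\big(e+\tfrac\kappa2u_1\big).$$
For $t>0$ the vector $e+\beta(t)$ equals $(1+4\kappa^{-2}t^2)(e+su_1)$ with $0<s<3\kappa/4$, and $s\to\kappa/2$ as $t\to\infty$. It lies in $C$ by Lemma 2.2(i).

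Let $y$ range over a small conical neighbourhood of $e$ in a linear hyperplane that contains $e$ but not $u_1$. Put $\psi_y(t):=y+|y|\beta(t)$. Choose $t_1<\kappa/4$ so small that, for $|t|\le t_1$, the map $(y,t)\mapsto\psi_y(t)$ is a local diffeomorphism and $|\dot\beta(t)-u|<\kappa/2$. Then (ii) holds.

Let $(x,u')$ be admissible, with $x\in S$, $|x|$ large and $(x/|x|,u')$ close to $(e,u)$. By homogeneity $x=\psi_y(t_0)$, with $y/|x|$ close to $e$ and $t_0$ close to $0$. For $t_0<t\le t_1$ we have $\psi_y(t)\in\mathcal K(x,u')$. For $t\ge t_1$ the point $\psi_y(t)$ is a large multiple of a point in a fixed compact subset of $C$. So $\psi_y([t_0,\infty))\subset S$.

Both assertions persist after adding $(t-t_0)z$ for small $z$. For generic $z$ this gives a good ray starting at $x$. By the compactness of $\mathcal L$, finitely many such families give (i) and (B) for all $x\in S$ with $|x|\ge R$, for some $R$.

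### 5.B. Points with $|x|<R$

**Step 1. Local models.** After an orthogonal change of coordinates, the squarefree part $G_1$ of $(x_n^2-R^2)G$ is monic in $x_n$, up to a constant. Let $\Delta$ be its discriminant. By Hironaka's theorem [H], there is a composition of blow-ups $M\to\mathbb R^{n-1}$ such that the product of its Jacobian with the pull-back of $\Delta$ is locally a monomial times a unit.

Take such Nash coordinates $w$ at a point of $M$, and substitute $w_i=\pm z_i^q$ for each choice of signs. This gives Nash germs $\phi(z)$ with values in $\mathbb R^{n-1}$. By the Abhyankar–Jung theorem [PR], for suitable $q$ all complex roots of $G_1(\phi(z),\cdot)$ are analytic in $z$. Their differences divide $\Delta\circ\phi$, so they are monomials times units. In particular a root that is not identically real is non-real wherever all $z_i>0$.

Let $\xi_1<\xi_2$ be consecutive real roots over $\{z_i>0\ \forall i\}$ such that the band between them lies in $S$. Write $\xi_2-\xi_1=2z^a\upsilon(z)$ with $\upsilon(0)>0$, and put
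$$\Phi(z,b):=\Big(\phi(z),\ \tfrac12(\xi_1+\xi_2)(z)+b\,\upsilon(z)\Big),\qquad \mathcal D:=\{z_1>0,\dots,z_{n-1}>0,\ z^{2a}-b^2>0\}.$$
Near $z=0$ the following hold:

- $\Phi(\mathcal D)\subset S\setminus\{G=0\}$.
- The Jacobian $J$ of $\Phi$ is a monomial in $z$ times a unit.
- $\dim\Phi^{-1}(Z)\le n-2$. Indeed, $\Phi$ is a local diffeomorphism where $z_1\cdots z_{n-1}\ne0$, and for each $z$ only finitely many $b$ satisfy $G(\Phi(z,b))=0$.

We will obtain (i), (ii) and (B) for the points $\Phi(p)\in S$ with $p\in\overline{\mathcal D}$ near any given point $o=(0,b_0)\in\overline{\mathcal D}$. This suffices. Since $M\to\mathbb R^{n-1}$ is proper, the images of finitely many such compact neighbourhoods cover a dense subset of $S\cap\{|x|<R\}$, and hence all of it.

**Step 2. A central curve.** Take affine coordinates $(y,t)$ centred at $o$ with $\partial/\partial t=(1,\dots,1,-b_0)$. Note that $b_0=0$ unless $a=0$. Near $o$, increasing $t$ moves each point of $\overline{\mathcal D}$ into $\mathcal D$.

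Put $m:=z_1\cdots z_{n-1}(z^{2a}-b^2)$, and choose $\ell$ such that $J^2m^2$ divides $m^\ell$. Let $\nu<\infty$ be the order of $m^\ell(0,t)$ at $t=0$.

Extend the germ $\Phi(0,t)$, $t\geq0$, to a tame path $\alpha$ on $[0,3]$. We require that $\alpha$ lie in $S$ for $t>0$, and be constant on $[1,3]$ with value in a set $\mathcal V=\mathcal V(v,\delta')\subset S$. Take a gauge $\lambda=t^{\nu'}\Lambda$ with $\nu'\ge\nu$ and $\Lambda\ge0$, where the real zeros of $\Lambda$ are the positive exceptional times.

By Lemma 2.1(ii), choose a polynomial curve $\omega_1$ with $|\omega_1-\alpha|\le\delta\lambda$ for a small $\delta$. Put $\omega:=\omega_1+(t/2)^k\lambda v$ with $k$ large. Then:

- $|\omega-\alpha|\le2\delta\lambda$ on $[0,1]$;
- $\omega([1,\infty))\subset\mathcal V$;
- $\omega$ has direction $v$ and degree greater than $\deg\lambda$.

**Step 3. The family.** Weierstrass division of Nash germs at $o$ gives
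$$\frac{\Phi(y,t)-\omega(t)}{\Lambda(t)}=r_y(t)+m^\ell h(y,t),\qquad \deg r_y<\nu .$$
The left side is divisible by $t^\nu$ when $y=0$, so $r_0=0$. Put $\psi_y:=\omega+\Lambda r_y$ and $\Psi(y,t):=\psi_y(t)$. Then $\Psi=\Phi+J^2m^2h_1$ for an analytic germ $h_1$.

We claim that *$\Psi=\Phi\circ\chi$ for a local diffeomorphism $\chi$ that fixes $o$ and preserves $\mathcal D$.* This is Tougeron's argument [T]. Write
$$\Phi(p+Jw)=\Phi(p)+J\,d\Phi(w)+J^2E(p,w),\qquad E=O(|w|^2).$$
If $N$ is the adjugate matrix of $d\Phi$, it suffices to solve $w+NE(p,w)=m^2Nh_1$. The implicit function theorem gives an analytic solution $w(p)$ divisible by $m^2$. The map $\chi:=\mathrm{id}+Jw$ is tangent to the identity at $o$. It multiplies each factor of $m$ by a unit with value $1$ at $o$. This proves the claim, and (ii) follows.

Fix a small $t_1>0$. For $y$ close to $0$ we have $\psi_y([t_1,1])\subset S$ by Lemma 2.1(i). Also $\psi_y([1,\infty))\subset\mathcal V$, because $\deg(\Lambda r_y)<\deg\omega$.

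If $p\in\overline{\mathcal D}$ is close to $o$, then $\Phi(p)=\psi_y(t_0)$ with $(y,t_0)=\chi^{-1}(p)\in\overline{\mathcal D}$. For $t_0<t\le t_1$ we have $\psi_y(t)\in\Phi(\mathcal D)\subset S\setminus\{G=0\}$. This gives (i) and (B), and completes the proof of Proposition 5.1. ∎

### 5.C. Points near the exterior boundary

**Lemma 5.2.** *Suppose $\partial_eS$ is ruled. There are a set $Z\subset\partial_eS$ of dimension $\le n-2$ and a family, of dimension $\le n-1$, of good rays whose arcs cover $S$ in a neighbourhood of each point of $\partial_eS\setminus Z$.*

*Proof.* Let $W$ be the set of $x\in\partial_eS$ such that $\nabla G(x)\ne0$ and $\{G=0\}\subset\partial_eS$ near $x$. Then $\dim(\partial_eS\setminus W)\le n-2$. The sides at a point of $W$ are among the two germs $\{\pm G>0\}$.

Let $Y\subset\mathcal P_k$ be as in the definition of a ruled boundary. Consider the triples $y=(\gamma,I,\varsigma)$ such that:

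- $\gamma\in Y$ and $\varsigma=\pm1$;
- $I$ is a component of $\{t\ge0:\gamma(t)\in W\}$ with more than one point;
- for some $t\in I$, $\gamma$ is a limit of rays $\gamma_j\in\mathcal P_k$ of $S$ with $\varsigma G(\gamma_j(t))>0$.

They form a set $Y'$ of dimension $\le n-2$. Choose semialgebraically such a time $t_y$. For $0<s\le1$ choose rays $\gamma_{y,s}\in\mathcal P_k$ of $S$ within distance $s$ of $\gamma_{y,0}:=\gamma$, with $\varsigma G(\gamma_{y,s}(t_y))>0$. The required arcs are the pieces $\gamma_{y,s}([0,1/s])$ of the non-constant $\gamma_{y,s}$.

Remove from $Y'$ a set of dimension $<n-2$, so that the rest is an $(n-2)$-dimensional Nash manifold, possibly empty. We may arrange that $\gamma_{y,0}$, $t_y$ and the finite endpoints of $I$ are Nash on it, and that $\gamma_{y,s}$ is continuous in $(y,s)$ near $s=0$. Put $E(y,t):=\gamma_{y,0}(t)\in W$.

Let $Z$ consist of $\partial_eS\setminus W$, the critical values of $E$, and the points that come from removed triples, from endpoints of intervals or from one-point components. Then $\dim Z\le n-2$.

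Let $x\in W\setminus Z$, and let $\{\varsigma G>0\}$ be a side at $x$. Then $x=E(y,t)$ for a triple with sign $\varsigma$, and $E$ is a local diffeomorphism at $(y,t)$. A ray of $S$ cannot meet $\{G=0\}$ near $W$. Hence, for $(y',t')$ near $(y,t)$ and small $s>0$, the function $\varsigma G\circ\gamma_{y',s}$ stays positive between $t_{y'}$ and $t'$.

Use coordinates $(\xi,\varsigma G)$ centred at $x$, and use $\xi\circ E$ as coordinates near $(y,t)$. The map $(y',t',s)\mapsto\gamma_{y',s}(t')$ becomes a continuous map on $[-a,a]^{n-1}\times[0,b]$. It is the identity for $s=0$, and its last coordinate is positive for $s>0$. For $b$ small it changes $\xi$ by less than $a/2$, and $t'\le1/s$. By the Poincaré–Miranda theorem, its part with $s>0$ covers $[-\frac a2,\frac a2]^{n-1}\times(0,c]$ for some $c>0$. This set contains the germ of the given side. ∎

## 6. Proofs of the main results

### 6.A. Proof of Theorem 1.1

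*Necessity.* Images of lines show that every polynomial image is connected by analytic paths. Let $S=F(\mathbb R^n)$ with $\deg F=k$. Let $\mathcal A\subset\mathcal P_k$ be the set of curves $t\mapsto F(q+bt\,e_n)$, for $q\in\mathbb R^n$ and $b\in\mathbb R$. It has dimension $\le n+1$ and is invariant under affine changes of $t$.

The non-constant curves in $\overline{\mathcal A}\setminus\mathcal A$ form an invariant set of dimension $\le n$, whose orbits have dimension $2$. So a semialgebraic set of representatives of these orbits has dimension $\le n-2$. Let $Y$ consist of the representatives $\gamma(t)$ and of the curves $\gamma(-t)$.

Fix $x\in\partial_eS$ and a side at $x$. The image of the set where $dF$ is invertible is dense in $S$. So there are points $q_j$ in that set with $F(q_j)\to x$ on the given side. The curves $\gamma_j(t)=F(q_j+b_jt\,e_n)$ are non-constant for $b_j\neq0$. Choose $b_j$ so that $\gamma_j-\gamma_j(0)$ has norm $1$ in $\mathcal P_k$.

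A subsequence converges to a non-constant $\gamma$ with $\gamma(0)=x\notin S$, so $\gamma\in\overline{\mathcal A}\setminus\mathcal A$. An affine change of $t$ puts $\gamma$ in $Y$ and makes it reach $x$ at a non-negative time. The same change turns the $\gamma_j$ into the required rays. Thus $\partial_eS$ is ruled.

*Sufficiency.* Let $S$ be connected by analytic paths. Conditions (A) and (B) hold by 4.C and Proposition 5.1, so $\mathrm p(S)\le n+1$. Suppose also that $\partial_eS$ is ruled. By Theorem 3.1 it remains to prove (C).

Take $Z$ and the arcs of Lemma 5.2, and let $\Sigma$ be the union of these arcs. Apply Proposition 5.1 to $Z$. For each $y$ for which it exists, put
$$t_y:=\inf\{t\in[0,1]:\psi_y([t,\infty))\subset S\}.$$
Discard the $y$ for which $\psi_y$ is constant, or lies in $\{G=0\}$, or has $\psi_y(t_y)\in Z$. By (ii), the discarded curves cover a set of dimension $\le n-1$.

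If $\psi_y(t_y)\in S$, put $t_y':=t_y$. Otherwise $\psi_y(t_y)\in\partial_eS\setminus Z$, and we choose semialgebraically $t'_y\in(t_y,2)$ with $\psi_y((t_y,t_y'])\subset\Sigma$. The pieces $\psi_y([t'_y,2])$ are arcs of good rays. By (i), together with $\Sigma$ they cover almost all of $S$. This is (C). ∎

### 6.B. Proof of Theorem 1.2

In polar coordinates, an end of $S$ is either the whole exterior of a disc, or a band $\vartheta_1(r)<\vartheta<\vartheta_2(r)$, possibly together with one or both bounding curves. By Puiseux expansion, the $\vartheta_i$ have finite limits and $r\dot\vartheta_i(r)\to0$. The two limits differ, since the end is not a cusp.

The cone condition follows: take $u$ orthogonal to $x$ and pointing towards the middle of the band. A closed connected subset of $\mathbb{RP}^1$ is connected by analytic paths. So Theorem 1.1 applies when (2) holds. Condition (2) is necessary, because the image of a non-constant polynomial map has a connected set of points at infinity [FU1, Thm. 1.1].

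In the Lipschitz case there is only one side at each point of $\partial_eS$. It therefore suffices to show that every non-constant ray $\gamma$ of $\overline S$ is a limit of rays of $S$ of bounded degree.

Say that $w$ *enters* at $x\in\overline S$ if $x'+sw'\in S$ for all $x'\in\overline S$ near $x$, all $w'$ near $w$ and all small $s>0$. This is an open condition on $(x,w)$. The entering vectors at $x$ form a convex cone, which is non-empty by the Lipschitz hypothesis.

Take $u$ and $t_0$ from Lemma 2.2(ii). A partition of unity gives a continuous field $w(t)$ that:

- enters at $\gamma(t)$ for $t\le t_0$;
- is a convex combination of $u$ and an entering field on $[t_0,t_0+1]$;
- equals $u$ for $t\ge t_0+1$.

Approximate $w$ uniformly on $[0,\infty)$ by a polynomial in $t/(1+t)$, written as $\beta(t)/(1+t)^m$. If $\varepsilon>0$ is small and $s>0$ is small in terms of $\varepsilon$, then $\gamma(t+\varepsilon t^{m+1})+s\beta(t)$ is a ray of $S$. On the middle interval one sees this by moving first along $u$ and then along the entering vector. These rays have bounded degree and converge to $\gamma$. ∎

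### 6.C. Proof of Corollary 1.3

The sets $S$ and $\overline S$ satisfy the cone condition: use a separating half-space in the first case and the recession cone in the second. Their set of points at infinity is $\mathbb{RP}^{n-1}$ or the projectivized recession cone, so it is connected by analytic paths.

The open set $S$ is connected, and each boundary point is the vertex of a small open cone in $S$. By Lemma 2.1, both $S$ and $\overline S$ are connected by analytic paths. Theorem 1.1 gives $\mathrm p(\overline S)=n$.

Assume $0\in\operatorname{Int}K$. Each ray $\gamma$ of $\overline S$ is the limit of the rays $(1+\varepsilon)\gamma$ of $S$ in the first case, and of $(1-\varepsilon)\gamma$ in the second. There is only one side at each point of $\partial_eS=\partial K$. So the condition in the statement says that $\partial_eS$ is ruled, and Theorem 1.1 gives the value of $\mathrm p(S)$. ∎
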